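# Completing Higher-order Delaunay Triangulations is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the lowest-order completion problem for higher-order Delaunay triangulations is NP-hard. Specifically, for every fixed $k \geq 37$, it is NP-complete to decide whether a set of non-crossing edges, each of which belongs to some order-$k$ triangulation, is contained in a single order-$k$ triangulation. Gudmundsson, Haverkort and van Kreveld gave an algorithm for $k \le 3$ and left higher orders open. We also prove that, for every $k \geq 2$, any two order-$k$ triangulations of $n$ points are connected by $O(kn)$ flips that never raise the order above $2k-2$.

**Keywords:** Higher-order Delaunay triangulations, constrained triangulations, NP-completeness, flips.

## 1 Introduction

Higher-order Delaunay triangulations relax the empty circle condition. A triangulation of a finite set, $A \subseteq \mathbb{R}^2$, has order at most $k$ if no circumcircle of its triangles encloses more than $k$ points of $A$. These triangulations were introduced in [6] to leave room for optimizing a second criterion while keeping the triangles well shaped. A typical application is the modeling of terrains [4], in which some edges, such as those along a valley, may be prescribed. An edge is *useful of order $k$* if some triangulation of order at most $k$ contains it. The *lowest-order completion problem* asks for a triangulation of minimum order that contains a given set of non-crossing edges, each useful of order $k$.

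For a single edge, it suffices to count the points in two circles [6]. For a set of edges, Gudmundsson, Haverkort and van Kreveld [7] proved that a completion of order at most $2k-2$ exists, for $k \geq 2$, and that this bound is tight in the worst case. They also computed a lowest-order completion for $k \leq 3$, and posed the case of higher orders as an open problem. Dynamic programming applies to higher-order triangulations of simple polygons [11], and several problems that optimize an additional criterion are NP-hard [4, 8]. To our knowledge, the complexity of the completion problem itself has remained open.

A related question is how to move between triangulations of order $k$. Arseneva, Bose, Cano and Silveira [2] showed that their flip graph can be disconnected for $k \geq 3$. They also showed that intermediate triangulations of order $2k-2$ restore connectivity, provided the points are in convex position or $k \leq 5$.

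In this paper, we prove that the completion problem is NP-hard for every fixed $k \geq 37$. Unless P = NP, there is thus no polynomial-time algorithm, even for constant order. The values $4 \le k \le 36$ are not covered. The main device is a short edge whose incident triangle has order $k$ for two or three chosen apices and higher order for all others. We also extend the connectivity result of [2] to all orders and all sets in general position.

Section 2 gives the definitions, and Section 3 proves two lemmas about disks. We present the reduction in Section 4 and the result on flips in Section 5. Section 6 lists the remaining questions.

## 2 Definitions

We assume that $A$ is in *general position*: no three points are collinear and no four are cocircular. Disks are closed, and a disk *encloses* the points in its interior. We write $D(u,v,w)$ for the disk with $u,v,w$ on its boundary. The *order* of a triangle is the number of points of $A$ its circumdisk encloses, and the order of a triangulation is the maximum over its triangles. The *sides* of a segment are the two open half-planes bounded by its line.

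Fix an edge, $uv$, and one of its sides. A disk with $u,v$ on its boundary is *clear* on this side if it encloses no point of $A$ there. If the side contains points of $A$, then exactly one clear disk passes through one of them, and we call it the *first disk* on this side. The following characterization is proved in [6].

**Proposition 1 (Useful Edges).** *An edge with points of $A$ on both sides is useful of order $k$ if and only if each of its two first disks encloses at most $k$ points.*

An edge shared by two triangles is *locally Delaunay* if the circumdisk of one does not enclose the third vertex of the other. Given a set $F$ of non-crossing edges, called *constraints*, the *constrained Delaunay triangulation*, $\mathrm{Del}(A,F)$, is the triangulation that contains $F$ and whose other interior edges are locally Delaunay [3, 9]. It is reached from any triangulation that contains $F$ by repeatedly flipping edges that are neither constraints nor locally Delaunay. Lifting every point $z$ to $(z, \|z\|^2)$ turns a triangulation into a piecewise linear surface, and each such flip lowers this surface; see [5].

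## 3 Geometric Properties

A segment *splits* a disk if it meets the interior of the disk and neither of its endpoints is enclosed. The following two lemmas locate the points enclosed by a circumdisk. Both are standard arguments for constrained Delaunay triangulations, compare [6, 7], and we prove them in the form we need.

**Lemma 2.** *Let $e$ split a disk $D$, and let $C$ be a disk with both endpoints of $e$ on its boundary. Suppose some point $y \in D$ on one side of $e$ is not enclosed by $C$. Then the part of $D$ on the other side is contained in $C$.*

*Proof.* Write $\pi_C$ and $\pi_D$ for the squared distance from the center minus the squared radius. The function $f = \pi_C - \pi_D$ is affine, non-positive on $e$, and non-negative at $y$. If $z \in D$ lies on the other side, then $yz$ meets $e$, because $e$ contains the intersection of its line with $D$. Hence $f(z) \leq 0$ and $\pi_C(z) \leq \pi_D(z) \leq 0$. ∎

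**Lemma 3.** *Let $\tau$ be a triangle of $\mathrm{Del}(A,F)$ whose circumdisk, $D$, encloses $z \in A$, and let $o$ be a generic interior point of $\tau$. Then the segment from $o$ to $z$ crosses a constraint. The first such constraint, $e$, splits $D$, and the part of $D$ beyond $e$ is contained in the circumdisk of the triangle right before $e$.*

*Proof.* We follow the segment and maintain the last two claims for the current edge, $f$. They hold for the first edge, which belongs to $\tau$. If $f$ is not a constraint, then it is locally Delaunay. The new vertex of the next triangle is therefore outside the current circumdisk, and thus outside $D$. Furthermore, the next circumdisk contains the part of the current one beyond $f$.

In particular, the new vertex is not $z$, so the segment continues across another edge, $f'$, which again splits $D$. The part of $D$ beyond $f'$ is contained in the part beyond $f$, which maintains the claims. Since the walk is finite, it meets a constraint. ∎

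We say that $e$ *hides* $z$ from $\tau$.

## 4 Reduction

We reduce from planar 3-satisfiability, which is NP-complete [10]. We first draw the formula with chains of disks, then turn it into a problem of choosing non-crossing segments, and finally add points that enforce the choices.

### 4.1 Drawing the Formula

As in [12], we replace each variable by a cycle of implications. For a variable with $s$ occurrences, we use $2s$ new variables and pass the occurrences, in their planar order, to every second one. The incidence graph remains planar and now has maximum degree three.

Each new variable occurs once positively and once negatively in the implications. If these are its only occurrences, we label them $L$ and $R$. Otherwise, we label the third occurrence $R$, the other occurrence with the same sign $M$, and the remaining one $L$. Thus $L$ has the sign opposite to $R$ and $M$, and each clause has at most one occurrence labeled $M$.

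A *bead* is a disk with an oriented boundary. A *lattice bead* has radius $1$ and center $(2i, 2j+1)$, for integers $i, j$, and it is oriented clockwise if and only if $i+j$ is even. A variable is represented by a translate of the following four beads of radius $2$, in which we omit $M$ if there is no such occurrence.

| bead | center | orientation | next bead |
|---|---|---|---|
| $L$ | $(-2,0)$ | counterclockwise | lattice bead at $(-2,3)$ |
| $R$ | $(2,0)$ | clockwise | $N$ |
| $N$ | $(2,4)$ | counterclockwise | lattice bead at $(2,7)$ |
| $M$ | $(0,-2)$ | clockwise | lattice bead at $(0,-5)$ |

If the planar embedding requires it, we use the mirror image in the vertical axis, shifted horizontally by $2$ to match the orientations. A clause is a single lattice bead. An occurrence is a chain of tangent lattice beads that leaves its variable vertically and ends at its clause.

Scaling an orthogonal grid drawing of the incidence graph, we get a layout of polynomial size in which chains approach variables only to attach to them. The only beads that meet are consecutive ones and the beads $L, R, M$ of one variable. Consecutive beads have opposite orientations.

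A *junction* is the point at which two consecutive beads touch, or the *origin* of a variable, which lies on the boundaries of $L$, $R$, and $M$. A clause has at most three junctions, and every other bead has two. A *selection* assigns to each bead one of its junctions. It is *valid* if no two beads select the same junction, except that $R$ and $M$ may both select the origin.

**Lemma 4.** *The formula is satisfiable if and only if there is a valid selection.*

*Proof.* Given a satisfying assignment, let the beads of an occurrence select toward the variable if the literal is true, and toward the clause otherwise. Each clause selects the junction of a true literal.

Conversely, given a valid selection, make the literal of $L$ true if and only if $L$ selects the origin. The choice of a clause forces all beads of that occurrence to select toward the variable. Hence $L$, $R$, or $M$ selects the origin, and in each case the literal of this occurrence is true. ∎

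We direct the chains of $L$ and $R$ from these beads to the clause. We direct the chain of $M$ from the clause, through $M$, to the origin. Every bead then has at most one *outgoing* junction, which we call its *mark*. For a clause without an outgoing junction, the mark is one of its four axis-extreme points that is not a junction. The other junctions of a bead are *incoming*, except that the origin is *central* for $L$ and $R$.

The *post* of a bead is the boundary point $45^\circ$ after its mark, with two exceptions: the post of $M$ is $135^\circ$ after its mark, and the post of $R$ is the interior point $(3,1)$. Write $Z$ for the disk with center $(0,2)$ and radius $2$, which passes through the origin and the marks of $L$ and $R$.

Every post lies outside all other beads and outside all copies of $Z$. Indeed, the posts of $L$ and $M$ are $(-2-\sqrt2, \sqrt2)$ and $(\sqrt2, -2-\sqrt2)$. The post closest to $Z$ is $(-2+\sqrt{1/2},\, 3+\sqrt{1/2})$, at squared distance $6-\sqrt2 > 4$ from the center.

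### 4.2 Placing Segments

We use parameters $1 \gg \lambda \gg \varepsilon \gg \eta \gg \delta > 0$, each sufficiently small given its predecessors.

The *pivot* of a bead $\Omega$ is the boundary point $x$ at arc length $\varepsilon$ after the mark. Take the open half-plane that is tangent to $\Omega$ at $x$ and contains the interior of $\Omega$. Rotate it about $x$ by the angle $\eta$, so that the forward tangent ray moves away from $\Omega$, and call the result $H$. For $z \in H$, let $B(z)$ be the disk that touches $\partial H$ at $x$ and has $z$ on its boundary. These disks are nested. If $\Omega$ has radius $\varrho$ and $z \in \partial\Omega \cap H$ is seen at the angle $\varphi$ from the forward tangent, then $B(z)$ has radius

$$ \varrho \, \frac{\sin \varphi}{\sin (\varphi + \eta)} . \tag{1} $$

This radius increases strictly with $\varphi$, and $B(z)$ tends to $\Omega$ as $\eta$ goes to $0$.

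If $J$ is the outgoing junction of $\Omega$, let $u$ be the unit forward tangent of $\Omega$ at $J$, turned by $\lambda$ into $\Omega$. At an origin, we set $u = (\cos\lambda, -\sin\lambda)$, which agrees with this rule for $M$. Each junction provides two *targets*:

- The point $J$ is a target of the bead for which the junction is outgoing. If $J$ is an origin, then it is a target of $R$ as well.
- The point $J + \delta u$ is a target of the remaining bead.

The pivots, posts, and targets are the *sites*. For a bead with pivot $x$ and post $q$, we call $xq$ its *wall*, and $xt$ an *option* for each of its targets $t$. The *inner* side of an option is the one that contains $q$, and the other side is *outer*.

**Lemma 5.** *For every bead, with pivot $x$ and post $q$, and each of its targets, $t$:*

1. *$B(q)$ contains no site other than $x$ and $q$;*
2. *$B(t)$ contains no site on the outer side of $xt$, and it contains no post or pivot of another bead, except the pivot of $M$ if the bead is $R$;*
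3. *there is a disk $G(t)$, with $x$ and $t$ on its boundary, that contains no post and no site on the inner side of $xt$.*

*Furthermore, no wall or option passes through a third site, walls cross no walls or options, and two options cross if and only if they end at different targets of the same junction.*

*Proof.* We begin with the crossings. Measure directions at a junction by their angle from $u$. Up to $O(\varepsilon)$, the outgoing option has direction $\lambda$. The incoming option has a direction between $45^\circ + \lambda$ and $135^\circ+\lambda$, in the same sense, because the two beads have the same forward tangent. At an origin, the options of $M$, $R$, $L$ have directions $\lambda$, $45^\circ+\lambda$, $135^\circ + \lambda$.

In both cases, the option that ends at $J + \delta u$ has the largest angle, so it crosses those that end at $J$. We also see that each option has the other target of its junction on the inner side.

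There are no further crossings, since every segment lies in its bead, up to $\delta$. As for the overlapping beads, the segments of $L$ and $R$ stay above height $-\delta$, while the wall and the incoming option of $M$ stay below this height. For the same reasons, no segment passes through a third site.

For Claims 1 and 2, first set $\delta = 0$. The sites in $\Omega$ are $x$, $q$, the junctions of $\Omega$, and the pivot of $M$ if $\Omega = R$. The latter is on the inner side of both options of $R$. The junctions on the outer side of $xt$ are those that follow $t$ along $\partial \Omega$, and they lie outside $B(t)$ by (1). If $\Omega \neq R$, then $q$ precedes all junctions, so (1) also gives Claim 1. If $\Omega = R$, then $B(q)$ is close to the unit disk centered at $(2,1)$. The only nearby junction is the outgoing one, for which (1) is close to $2$. These exclusions persist for small $\delta > 0$.

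For Claim 3, we specify $G(t)$ by the angle between $xt$ and its boundary arc on the inner side.

*Outgoing junction.* We choose the angle $\lambda/2$. The radius is $O(\varepsilon/\lambda)$, so the only site to consider is the other target of the junction. It is seen from $t$ at the angle $\lambda - O(\varepsilon)$ from the option and is thus outside the disk.

*Incoming junction.* We choose the angle of $\Omega$ minus $2\lambda$. The disk is close to $\Omega$, so it avoids the posts of other beads. Its inner arc runs through the interior of $\Omega$, so it avoids $q$ and the sites near the junctions that precede $t$. At $t$, this arc forms the angle $2\lambda$ with $\partial \Omega$, up to an error that vanishes with $\delta$, while the other target is seen at the angle $\lambda$. The sites near the later junctions and the pivot next to $t$ are on the outer side.

*Central junction.* We choose the angle $45^\circ - 2\lambda$. The disk is close to $Z$, so it avoids all posts. Its inner arc leaves $t$ at an angle of about $2\lambda$ above the horizontal, so the inner part avoids the other target and the pivot of $M$. The only further sites near this part are the targets next to $x$, which are on the outer side. ∎

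Valid selections thus correspond to choices of one option per bead such that no two cross.

For a bead $\Omega$, let $U(\Omega)$ be the union of its disks $B(t)$ and $G(t)$. It lies close to $\Omega$ or, for $L$ and $R$, close to $\Omega \cup Z$. It therefore contains only one post, namely that of $\Omega$, and at most six targets. Each pivot in it belongs to $\Omega$ or to a bead directed into $\Omega$, unless $\Omega$ is $L$ or $R$, in which case it belongs to $L$, $R$, or $M$.

### 4.3 Enforcing Choices

Fix $k \geq 37$ and a last parameter, $0 < \zeta \ll \delta$. The set $A$ consists of the sites and the following points for each bead. We process the beads $R$ after all others.

Write $b = x$ for the pivot, and add the point $a$ at distance $\zeta$ from $b$ on the backward ray of $\partial H$. It lies on the outer side of every option. We prescribe the two edges $ab$ and $bq$. For $z \notin \partial H$, let $h(z)$ be the signed distance of the center of $D(a,b,z)$ from $\partial H$, counted positive in $H$. This disk encloses $y \in H$ if and only if $h(y) < h(z)$, and it encloses a point $y$ behind $\partial H$ if and only if $h(y) > h(z)$. For $z \in H$, it tends to $B(z)$ as $\zeta$ goes to $0$.

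List the points in $H$ by increasing $h$, up to the last of the $d \le 3$ targets of the bead: $q = z_0, z_1, \ldots, z_m$. The properties in Lemma 5 survive small perturbations, so we may assume there are no ties. Let $i_1 < \ldots < i_d = m$ be the indices of the targets of the bead, and set $i_0 = -1$. We add two groups of points.

- *Counterweights.* For $1 \le j \le d$, place $i_j - i_{j-1}$ points behind $\partial H$ on the bisector of $ab$, with values of $h$ strictly between those of $z_{i_j - 1}$ and $z_{i_j}$. These $m+1$ points are at distance $O(\zeta^2)$ from the midpoint of $ab$.
- *Ballast.* Place $k-m$ points on the arc of $\partial D(a,b,q)$ that $bq$ separates from $a$, within distance $\zeta$ of $q$. Push them into the interior by so little that each of them, $g$, remains on its side of $bq$, and $D(b,q,g)$ is within $\zeta$ of $D(a,b,q)$.

By Lemma 5, points added for later beads do not enter the list. We have $m \leq 2d$ for every bead other than $R$, so $a$, $b$, and the counterweights are at most $2d+3$ points. For $R$, we have $m \leq 4 + 7$, which gives at most $14$ points.

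It follows that a sufficiently small neighborhood of $U(\Omega)$ contains no ballast of another bead, and at most $37$ points that are not ballast. The count is at most $9 + 3 \cdot 7 + 7 = 37$ for a clause, at most $7+14+7+7 = 35$ for $L$ and $R$, and smaller for the remaining beads.

**Lemma 6.** *If $t$ is a target of the bead, then $D(a,b,t)$ encloses exactly $k$ points. For every other $z \in A \cap H$, the triangle $abz$ crosses $bq$ or has order larger than $k$.*

*Proof.* If $z$ is ballast of this bead, then $az$ crosses $bq$. If $z = z_i$ with $i_{j-1} \leq i < i_j$, then the disk encloses $k-m$ points of ballast, $i$ other points in $H$, and $m - i_{j-1}$ counterweights. The total is $k + i - i_{j-1}$, which equals $k$ if $z_i$ is a target of the bead and exceeds $k$ otherwise. For $z = z_m$, the total is $k$. If $h(z) > h(z_m)$, then the disk encloses these $k$ points and $z_m$. ∎

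**Lemma 7.** *Let $t$ be a target of $\Omega$. Each of the edges $ab$, $bq$, $at$, $bt$ has on each side a clear disk that lies in an arbitrarily small neighborhood of $U(\Omega)$ for small $\zeta$. The edges $ab$ and $bq$ are useful of order $k$.*

*Proof.* For $ab$, the disk with diameter $ab$ is clear in $H$, and $D(a,b,z_m)$ is clear behind $\partial H$. Both enclose at most $k$ points. By Lemma 2, so do the two first disks.

For $bq$, one first disk passes through a point of the ballast, and the other passes through $a$ or a counterweight. Both tend to $B(q)$, by Claim 1 of Lemma 5. The former encloses at most $a$ and the counterweights, and the latter encloses at most the ballast. Proposition 1 now implies that $ab$ and $bq$ are useful.

On the outer side, $D(a,b,t)$ is clear for $at$, and the first disk of $bt$ passes through $a$ or a counterweight. Both statements follow from Claim 2, and both disks tend to $B(t)$.

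On the inner side, $G(t)$ is clear for $bt$, by Claim 3. Since $G(t)$ avoids $q \in B(t)$, the forward ray of $\partial H$ points strictly out of $G(t)$. Moving this disk slightly so that it passes through $a$ and $t$ thus leaves $b$ and the counterweights outside, which gives a clear disk for $at$. ∎

Up to translation, there are only finitely many local configurations of beads, so all parameters can be chosen independently of the formula. The properties we use are preserved by sufficiently small perturbations. We finally move the points, one at a time, to nearby points of a grid with spacing $1/\mathrm{poly}(\#A)$, avoiding the lines and circles spanned by their predecessors. This establishes general position with coordinates of logarithmic length.

**Theorem 8.** *For every fixed $k \geq 37$, it is NP-complete to decide whether a set of non-crossing edges, each useful of order $k$, is contained in a triangulation of order at most $k$.*

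*Proof.* The problem is in NP, and the construction takes polynomial time. The prescribed edges are non-crossing by Lemma 5 and useful by Lemma 7.

Suppose they have a completion of order at most $k$. By Lemma 6, the triangle on $ab$ in $H$ has a target of its bead as apex. The completion therefore contains an option of every bead. These options do not cross, so the formula is satisfiable by Lemmas 4 and 5.

Conversely, suppose the formula is satisfiable, and choose non-crossing options, one per bead. Let $F$ consist of the four edges $ab$, $bq$, $at$, $bt$ of every bead, in which $t$ is the chosen target. For small $\zeta$, these edges do not cross, and each $abt$ is a triangle of $\mathrm{Del}(A,F)$. We show that every triangle $\tau$ of this triangulation has order at most $k$. Write $D$ for its circumdisk.

Suppose $D$ encloses a point that is hidden by a constraint, $e$, of a bead $\Omega$. Then $e$ splits $D$, and $D$ contains points of $A$ on both sides: the hidden point and a vertex of $\tau$. Applying Lemma 2 to the two clear disks in Lemma 7, we find that $D$ lies in a small neighborhood of $U(\Omega)$. Hence $D$ encloses no ballast of any other bead. If it encloses no ballast of $\Omega$ either, then the order of $\tau$ is at most $37$.

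It remains to treat the case in which $D$ encloses a point $g$ in the ballast of some bead $\Omega$. By the preceding paragraph, *every* point enclosed by $D$ is hidden by a constraint of $\Omega$. Let $e$ be the constraint that hides $g$, and let $\sigma$ be the triangle right before $e$. If $\sigma = abt$, then $\tau = \sigma$, because all edges of $\sigma$ are constraints, and the order is $k$ by Lemma 6. Otherwise, $e \neq bt$, since $g$ lies on the inner side of $bt$. This leaves two cases.

*Case $e = bq$.* The third vertex, $y$, of $\sigma$ lies in the closed angle between $bq$ and $bt$. It is therefore neither $a$ nor a counterweight or ballast of $\Omega$. By Claim 1 of Lemma 5, $y$ is outside $D(b,q,g)$. Since $y$ and $g$ lie on opposite sides of $bq$, this implies that $g$ is outside $D(b,q,y)$, which contradicts Lemma 3.

*Case $e = ab$ or $e = at$.* Here $\tau$ lies behind $\partial H$ or on the outer side of $at$, respectively. None of the four constraints of $\Omega$ meets this open half-plane, so $D$ encloses no point in it. By Lemma 2, the rest of $D$ is contained in $D(a,b,z_m)$ or $D(a,b,t)$, respectively. Each of these disks encloses exactly $k$ points. ∎

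## 5 Flips

The lemmas in Section 3 also control the triangles that appear when a constraint is released. This extends the bound of $2k-2$ for constrained Delaunay triangulations [7] to the flips that connect them.

**Theorem 9.** *Let $A$ be a set of $n$ points in general position and $k \geq 2$. Every triangulation of order at most $k$ can be turned into the Delaunay triangulation by at most $3(2k-1)n$ flips, such that all intermediate triangulations have order at most $2k-2$.*

*Proof.* Declare all edges of the given triangulation to be constraints, and release them one at a time. After releasing $e$, let $F$ be the set of remaining constraints, and flip from $T = \mathrm{Del}(A, F \cup \{e\})$ to $\mathrm{Del}(A,F)$. Let $\tau$ be a triangle that appears in this round and does not belong to $T$, and let $D$ be its circumdisk.

The lift of $\tau$ lies on or below the surface of $T$. Along a segment that crosses neither $F$ nor $e$, this surface is convex, and it bends at every edge it crosses. Hence every edge of $\tau$ either belongs to $T$ or crosses $e$. One or two of them cross $e$, so $\tau = uvz$ has an edge $uv$ in $T$.

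Let $\sigma$ be the triangle of $T$ incident to $uv$ on the side of $z$. The lift of $\tau$ is below that of $\sigma$ near $uv$, so the circumdisk, $C$, of $\sigma$ encloses $z$. A segment from a common interior point of $\sigma$ and $\tau$ to $z$ crosses no edge of $F$. By Lemma 3, $e$ splits $C$.

On the side of $uv$ that contains $z$, we have $D \subseteq C$. Since $e$ meets the interior of $\tau$ and does not cross $uv$, an endpoint of $e$ enclosed by $D$ would lie on this side, which is impossible. Thus $e$ also splits $D$.

Now $e$ is useful of order $k$, and $\tau$ has vertices on both of its sides. By Lemma 2 and Proposition 1, $D$ contains at most $k$ points on each side, including a vertex of $\tau$. It therefore encloses at most $2k-2$ points.

Every flip lowers the surface, so no edge is created twice. Each created edge has a circle through its endpoints that encloses at most $2k-2$ points. The number of pairs with a circle that encloses at most $j$ points is at most $3(j+1)n$ [1], which gives the bound on the number of flips. ∎

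## 6 Discussion

This paper shows that lowest-order completion is NP-hard for constant order, and that order $2k-2$ suffices to connect all triangulations of order $k$. We close with three questions.

*Small orders.* The constant $37$ comes from counting all points near a bead, and we have not optimized it. What is the complexity of the completion problem for $4 \le k \le 36$?

*Approximation.* If the optimal completion has order $j \geq 2$, then all prescribed edges are useful of order $j$, so their constrained Delaunay triangulation has order at most $2j-2$ [7]. Our reduction separates only $k$ from $k+1$. Can the factor $2$ be improved in polynomial time?

*Short detours.* For points in convex position, and for $k \leq 5$, it is shown in [2] that $k-1$ flips suffice to reach another triangulation of order at most $k$. Theorem 9 bounds the order along the path, but it does not give this bound on the distance between consecutive such triangulations. Does it hold in general?

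## References

1. M. Abellanas, P. Bose, J. García, F. Hurtado, C. M. Nicolás and P. A. Ramos. On structural and graph theoretic properties of higher order Delaunay graphs. *Internat. J. Comput. Geom. Appl.* 19 (2009), 595–615.
2. E. Arseneva, P. Bose, P. Cano and R. I. Silveira. Flips in higher order Delaunay triangulations. In *Proc. LATIN*, 2020. Abstract in *EuroCG*, 2020.
3. L. P. Chew. Constrained Delaunay triangulations. *Algorithmica* 4 (1989), 97–108.
4. T. de Kok, M. van Kreveld and M. Löffler. Generating realistic terrains with higher-order Delaunay triangulations. *Comput. Geom.* 36 (2007), 52–65.
5. H. Edelsbrunner. *Geometry and Topology for Mesh Generation.* Cambridge Univ. Press, 2001.
6. J. Gudmundsson, M. Hammar and M. van Kreveld. Higher order Delaunay triangulations. *Comput. Geom.* 23 (2002), 85–98.
7. J. Gudmundsson, H. J. Haverkort and M. van Kreveld. Constrained higher order Delaunay triangulations. *Comput. Geom.* 30 (2005), 271–277.
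8. M. van Kreveld, M. Löffler and R. I. Silveira. Optimization for first order Delaunay triangulations. *Comput. Geom.* 43 (2010), 377–394.
9. D. T. Lee and A. K. Lin. Generalized Delaunay triangulation for planar graphs. *Discrete Comput. Geom.* 1 (1986), 201–217.
10. D. Lichtenstein. Planar formulae and their uses. *SIAM J. Comput.* 11 (1982), 329–343.
11. R. I. Silveira and M. van Kreveld. Optimal higher order Delaunay triangulations of polygons. *Comput. Geom.* 42 (2009), 803–813.
12. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Appl. Math.* 8 (1984), 85–89.
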